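# Equivalence Class Sorting in $2k-2$ Rounds of Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

In equivalence class sorting, $n$ agents have hidden types, and a test tells whether two agents have the same type. We study the exclusive-read version, in which the tests of each round must form a matching. Devanny, Goodrich, and Jetviroj (SPAA 2016) sorted $k$ classes in $O(k\log n)$ rounds and asked whether $O(k)$ rounds suffice. We show that they do, and find the optimal constant. Given a bound of $k$ classes, the deterministic worst case is exactly $2k-2$ rounds for all $n\ge 4k-5$, and we determine it to within one round for all smaller $n$. Without such a bound, $2k$ rounds suffice, and this is optimal for $n>k(k+1)$. The same policy also minimizes the worst-case number of tests. A second policy finds large classes early: it identifies a class of size $s$ within $O(\sum_j\min(1,n_j/s))$ rounds, where the $n_j$ are the class sizes. This is optimal up to a constant factor for every class of every size profile, even among randomized policies.

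## 1 Introduction

A technician receives a crate of unlabeled radios, each loaded with one of several encryption keys. The keys cannot be read, but two radios can be linked to see whether they understand each other. Many pairs can be tried in one session, although each radio takes only one partner at a time. How many sessions are needed to sort the crate by key?

The same question arises whenever the objects being classified must run the tests themselves, as with secret handshakes or processors that diagnose one another. The obvious method compares one representative of a class with everyone else. It is economical in tests, but that representative is busy for $n-1$ rounds. A fast policy must spread the work evenly, even though some classes may have only one member.

Devanny, Goodrich, and Jetviroj [4] introduced this problem as *exclusive-read equivalence class sorting*. For $n$ agents in $k$ classes, they gave an upper bound of $O(k\log n)$ rounds and a lower bound of $\Omega(k)$. They also showed that constantly many rounds suffice when every class holds a constant fraction of the agents, and asked whether $O(k)$ rounds suffice for $k\ge3$. To our knowledge, $O(k\log n)$ has remained the best general bound.

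In Section 3, we answer this question. Let $R(n,k)$ be the optimal deterministic number of rounds when there are known to be at most $k$ classes. We prove that, for all $n,k\ge2$,

$$\min(n-1,\,2k-3)\le R(n,k)\le\min(n,\,2k-2),\qquad\text{and}\qquad R(n,k)=2k-2\ \text{ if } n\ge4k-5 .$$

A policy that knows nothing about $k$ needs at most $2k$ rounds. In Section 4, we ask when each individual class can be identified, and give matching bounds up to a constant factor. In particular, a largest class, of size $s$, can be found in $O(n/s)$ rounds no matter how many classes there are.

Our starting point is an idea from the work of Eichhorn, Banerjee, and Kempe [5] on online team formation. In their weakest link setting, they place agents on a ring and pair them in order of increasing distance. Two high-skill agents on the same side of a low-skill agent then find each other before both have met it. Thus, up to some exceptions, a low-skill agent meets only two high-skill agents, one on each side. Their adversary, which reveals as little as possible and is analyzed by swapping labels, shows that two meetings are necessary.

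We apply this principle to $k$ classes at once. A fixed notion of distance no longer works, because consecutive members of a class may be $\Theta(n)$ positions apart. Instead, we measure distance by the *number of distinct types* between two agents. This distance depends on the hidden input, but the pairs at each distance can be computed from the outcomes at smaller distances, and they always fit into two matchings. A label swap then shows that the factor of two cannot be avoided.

### 1.1 Related Work

The sequential problem is well understood. The representative-based algorithm of Reyzin and Srivastava [11] uses at most $(k-1)n-\binom k2$ tests when $k$ is known and $kn-\binom{k+1}2$ otherwise, and Liu and Mukherjee [8] proved both counts optimal. Skyum et al. [12] and Jayapaul et al. [7] showed that finding the classes of size at least $s$ takes $\Theta(n^2/s)$ tests. The round-robin algorithm of [7], in which agents test their successors in a list, is the closest sequential relative of our first policy. As observed in [4], its tests depend on other tests from the same pass, which obstructs a direct parallelization.

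A separate line of work limits adaptivity while allowing an agent to appear in many tests per round. Black, Mazumdar, and Saha [2] gave deterministic trade-offs between tests and rounds, and Chakrabarty, Dudeja, and Saulpic [3] gave constant-round randomized algorithms. These results do not address the load on an individual agent, which is the bottleneck here.

Rounds of disjoint tests have a longer history in fault diagnosis [1, 6]. The pattern of finding a large homogeneous set with an expander and then using it to test everyone comes from that literature, and is also used in [4]. Section 4 precedes it with ring passes, which give the optimal dependence on the class size.

Finally, our distance is the *stack distance* of Mattson et al. [9] from the analysis of caches. Nicol, Greenberg, and Lubachevsky [10] simulate such stacks in parallel, one level at a time, when the addresses can be read. Our contribution is to show that each level can be discovered by equality tests alone, in two matchings.

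## 2 Model

### 2.1 Agents, Types, and Tests

The agents are $1,\dots,n$, and agent $x$ has a hidden *type* $\theta_x$. A *class* consists of all agents of one type. In each round, a *policy* selects a matching on the agents and tests all of its edges. A test $(x,y)$ is *positive* if $\theta_x=\theta_y$ and *negative* otherwise. The matching may depend on all earlier outcomes. As in [4], computation between rounds is free.

A *group* is a connected component of the graph of positive tests. Every group lies within one class, so any member can be tested on its behalf.

### 2.2 Adversarial Types and Rounds

A partition of the agents is *consistent* if it agrees with all outcomes so far. A deterministic policy that is told there are at most $k$ classes may stop only when exactly one such partition is consistent. We write $R(n,k)$ for the least worst-case number of rounds of such a policy. An *agnostic* policy is told only $n$ and must be correct on every partition.

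For deterministic policies, the worst case is captured by an adaptive adversary. It sees each matching before answering and need only keep some permitted partition consistent. Randomized policies, which appear in Section 4, face an input chosen independently of their random bits. All logarithms are in base 2.

## 3 The Full Sorting Setting

We first consider the time needed to learn the entire partition, beginning with the lower bounds.

**Theorem 1.** *Let $n,k\ge2$.*

1. *$R(n,k)\ge\min(n-1,\,2k-3)$.*
2. *If $n\ge4k-5$, then $R(n,k)\ge2k-2$.*
3. *If $n>k(k+1)$, then every deterministic agnostic policy takes at least $2k$ rounds on some input with $k$ classes.*

Dividing the test counts of [8] by $n/2$ gives Claim 3, and gives Claim 2 when $n>k(k-1)$. To reach smaller $n$, we show that one particular agent must be tested many times.

Let $\mathcal F$ be a nonempty family of consistent partitions. The *reluctant adversary* for $\mathcal F$ processes the tests of each round one at a time. It answers negatively if some member of $\mathcal F$ that is still consistent separates the two agents, and positively otherwise. Some member of $\mathcal F$ therefore always remains consistent. Adversaries of this kind are used in [5, 8].

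**Lemma 2.** *Against the reluctant adversary, a member of $\mathcal F$ that agrees with all negative answers is consistent.*

*Proof.* Otherwise, consider the first answer that contradicts it. This answer is positive, so the member separated the tested pair while it was still consistent. The adversary would then have answered negatively. ∎

For a set $S$ of agents with complement $B$, and an integer $q$ with $0\le 2q<|S|$, define $\mathcal F(S,q)$ as follows. In each of its partitions, $B$ is one class (unless it is empty), and $S$ is split into $q$ pairs and $|S|-2q$ singletons.

**Lemma 3.** *Suppose that all members of $\mathcal F(S,q)$ have at most $k$ classes and are currently consistent, and that the adversary plays reluctantly for this family from now on. When a policy that is told the bound $k$ stops, some $z\in S$ has been tested against every other agent of $S$ and, if $B\neq\emptyset$, against an agent of $B$.*

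*Proof.* Take a consistent $P\in\mathcal F(S,q)$ and a singleton $\{z\}$ of $P$ with $z\in S$. Since the policy has stopped, no other partition with at most $k$ classes is consistent.

If $z$ had not been tested against any member of some other class of $P$, then adding $z$ to that class would give a second consistent partition. Hence $z$ has been tested against $B$, if it is nonempty, and against every other singleton.

Now let $\{y,y'\}\subseteq S$ be a pair of $P$, and suppose that $(z,y)$ is untested. Replace $\{y,y'\},\{z\}$ by $\{y,z\},\{y'\}$. The result belongs to $\mathcal F(S,q)$ and agrees with all negative answers. By Lemma 2, it is consistent, a contradiction. ∎

*Proof of Theorem 1.* For Claim 1, first suppose that $n\le2k-1$. Apply Lemma 3 with $S$ the set of all agents and $q=\max(0,n-k)$. Then some agent takes part in $n-1$ tests. If $n\ge2k$, take any $S$ with $|S|=2k-3$, and let $q=k-2$. Then some agent takes part in $(2k-4)+1$ tests. An agent is tested at most once per round, so the claim follows.

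For Claim 2 with $k=2$, let the adversary answer round 1 negatively. A matching on $n\ge3$ vertices is bipartite and disconnected, so it has two proper 2-colorings that induce different partitions. A second round is needed.

For $k\ge3$, the adversary chooses $S$ so that the first two rounds are wasted. It extends the first matching to one with $\lfloor n/2\rfloor\ge2k-3$ pairs and marks $2k-3$ of them. It answers the marked tests negatively and the others positively.

The marked pairs and the second matching together form a bipartite graph. After seeing the second matching, the adversary 2-colors this graph and lets $S$ contain the black end of each marked pair. No test of rounds 1–2 has both ends in $S$. The adversary answers round 2 negatively on exactly the tests that touch $S$. Every member of $\mathcal F(S,k-2)$ is now consistent. By Lemma 3, some agent must still be tested against the other $2k-4$ agents of $S$, which brings the total to at least $2k-2$ rounds.

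For Claim 3, we use the theorem of Liu and Mukherjee [8] that every deterministic agnostic policy makes at least $kn-\binom{k+1}2$ tests on some input with $k$ classes. When $n>k(k+1)$, this exceeds $(2k-1)n/2$, which bounds the number of tests in $2k-1$ rounds. ∎

### 3.1 The Type-Distance Pairing Algorithm

Place the agents on a line in the order $1,\dots,n$. For an interval $I$ of agents, let $\tau(I)$ be the number of distinct types in $I$, with $\tau(\emptyset)=0$. For $\ell\ge1$, let $E_\ell$ be the set of pairs $x<y$ such that

- the agents strictly between $x$ and $y$ have exactly $\ell-1$ distinct types, and
- none of those agents has type $\theta_x$ or $\theta_y$.

The types $\theta_x$ and $\theta_y$ may be equal or different. For example, if five agents have types $a,b,b,c,a$, then $E_1$ consists of the four adjacent pairs, $E_2=\{(1,4),(3,5)\}$, and $E_3=\{(1,5)\}$. By the second condition, an agent is paired with at most two members of any class, namely the nearest one on each side.

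> **Algorithm 1: Type-Distance Pairing**
>
> For phase $\ell=1,2,\dots$:
> 1. Compute $E_\ell$ from the outcomes of the earlier phases (Lemma 6).
> 2. Split $E_\ell$ into two matchings (Lemma 5), and test them in two rounds.
> 3. If there are at most $\ell$ groups, output the groups and stop.
>
> If the policy is told that there are at most $K$ classes, then in phase $K$ it records every pair of $E_K$ as positive without testing it.

**Theorem 4.** *On every input with $k$ classes, Algorithm 1 outputs the correct partition.*

1. *The agnostic version uses at most $2k$ rounds and at most $kn-\binom{k+1}2$ tests.*
2. *When told a bound $K\ge k$, it uses at most $2K-2$ rounds. If $K=k$, it uses at most $(k-1)n-\binom k2$ tests.*

We prove the theorem through two lemmas. The first shows that a phase fits into two rounds, and the second shows that the policy knows which pairs to test.

**Lemma 5.** *Each agent is the left end of at most one pair of $E_\ell$ and the right end of at most one. Consequently, $E_\ell$ is a union of two matchings.*

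*Proof.* Suppose that $(x,y),(x,y')\in E_\ell$ with $y<y'$. The agents between $x$ and $y'$ exhibit the $\ell-1$ types found between $x$ and $y$. They also exhibit $\theta_y$, which is not among those types. This gives at least $\ell$ types, a contradiction. The argument for right ends is symmetric.

Thus $E_\ell$ is a disjoint union of paths running from left to right. Taking alternate edges of each path gives two matchings. ∎

For an interval $I$, let $c_\ell(I)$ be the number of connected components of the graph on $I$ formed by the positive pairs of $E_1\cup\dots\cup E_\ell$ with both ends in $I$. In particular, $c_0(I)=|I|$. The policy can compute $c_\ell(I)$ after phase $\ell$.

**Lemma 6.** *Let $\ell\ge0$. If $\tau(I)\le\ell$, then the components counted by $c_\ell(I)$ are exactly the classes restricted to $I$. If $\tau(I)>\ell$, then $c_\ell(I)>\ell$. Moreover, $E_{\ell+1}$ is determined by the outcomes on $E_1\cup\dots\cup E_\ell$.*

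*Proof.* Each component lies within a class, so $c_\ell(I)\ge\tau(I)$. This proves the second assertion.

Suppose that $\tau(I)\le\ell$, and let $x<y$ be consecutive members of one class in $I$. Their type does not occur between them, so at most $\ell-1$ types do. Hence $(x,y)\in E_j$ for some $j\le\ell$, and this pair is positive. Every class is therefore connected within $I$, which proves the first assertion.

Together, the two assertions give

$$\min\big(c_\ell(I),\,\ell+1\big)=\min\big(\tau(I),\,\ell+1\big)\qquad\text{for every interval } I. \tag{1}$$

Now let $J$ be the interval strictly between $x$ and $y$. By definition, $(x,y)\in E_{\ell+1}$ if and only if

$$\tau(J)=\ell,\qquad \tau(J\cup\{x\})>\ell,\qquad \tau(J\cup\{y\})>\ell .$$

All three sets are intervals. By (1), each condition is unchanged when $\tau$ is replaced by $c_\ell$. ∎

*Proof of Theorem 4.* By Lemmas 5 and 6, each phase can be carried out in two rounds. Applying Lemma 6 to the whole line shows that the policy stops at the end of phase $k$, and that the groups are then the classes.

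If there are at most $K$ types, then the ends of a pair in $E_K$ both avoid the same $K-1$ types, so their types are equal. The outcomes recorded in phase $K$ are therefore correct, and at most $K-1$ phases involve tests.

Finally, suppose that $p\le n$ phases involve tests. Agent $y$ is the right end of at most one test per phase. It is also the right end of at most $y-1$ tests overall, because the sets $E_\ell$ are disjoint. The number of tests is thus at most

$$\sum_{y=1}^n\min(y-1,p)=pn-\binom{p+1}2 .$$

Taking $p=k$ and $p=k-1$ gives the two counts. ∎

Both counts equal the sequential optima of [8]. Restricting the tests to matchings, and using the fewest possible rounds for large $n$, therefore costs no additional tests in the worst case.

All pairs of agents can also be tested in $n$ rounds, by edge-coloring the complete graph. Combining this with Theorems 1 and 4 gives the characterization stated in the introduction.

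**Corollary 7.** *For all $n,k\ge2$, we have $\min(n-1,2k-3)\le R(n,k)\le\min(n,2k-2)$. If $n\ge4k-5$, then $R(n,k)=2k-2$. If $n>k(k+1)$, then the optimal worst case of a deterministic agnostic policy on inputs with $k$ classes is exactly $2k$ rounds.*

## 4 The Early Announcement Setting

When there are many small classes, one would like to learn the large ones without waiting for the rest. We now let a policy *announce* sets of agents after any round. An announcement is *false* if the set is not an entire class. For class sizes $n_1,\dots,n_k$, define

$$\kappa(s):=\sum_{j=1}^k\min\Big(1,\frac{n_j}{s}\Big)\ \le\ \min\Big(k,\frac ns\Big).$$

Each class of size at least $s$ contributes one unit, and each smaller class contributes in proportion to its size. We show that $\kappa(s)$ governs the time at which a class of size $s$ can be announced. The lower bound holds even for randomized policies that are tailored to the class sizes.

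**Theorem 8.** *Fix sizes $n_1,\dots,n_k$ and an index $i$ with $\kappa:=\kappa(n_i)\ge200$. Consider a randomized policy that makes a false announcement with probability at most $\delta$ on every input with at most $k$ classes. Assign types uniformly at random, subject to $n_j$ agents having type $j$. Then class $i$ is announced within $t:=\lfloor\kappa/200\rfloor$ rounds with probability at most $\frac98\delta+2^{-10}$.*

Write $s=n_i$. Choose a uniformly random set of $\min(n_j,s)$ agents from each class $j$, and let $H$ be the union of these sets. Its size is $h=\kappa s\ge200$. We first show that most of $H$ remains isolated.

**Lemma 9.** *With probability at least $1-2^{-10}$, fewer than $h/10$ agents of $H$ take part in a positive test during the first $t$ rounds.*

*Proof.* Condition on the random bits of the policy, on $H$, and on the types outside $H$. The types in $H$ are then a uniformly random arrangement of a multiset in which no type appears more than $s$ times.

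List the tests of the first $t$ rounds that touch $H$ chronologically, using a fixed order within each round. There are at most $th$ of them. Contract all agents outside $H$ to one node $o$. Call a listed test a *merge* if it is positive and its ends are not connected by earlier merges. The merges form a forest.

Let $r=\lceil h/20\rceil$. We claim that the positions of the first $r$ merges in the list determine the execution up to the $r$th merge. Tests that do not touch $H$ are fixed by the conditioning. A listed test between different trees is positive exactly when it is a merge. A test within a tree that avoids $o$ is positive. In the tree containing $o$, the types of all agents are already determined. This proves the claim, so there are at most $\binom{th}{r}$ possibilities for the first $r$ merges.

Fix one possibility, and root each of its trees, at $o$ when the tree contains $o$. Reveal the types of the at most $2r$ agents of $H$ incident to its edges, parents before children. For all $r$ edges to be positive, each of the $r$ non-root agents must receive one prescribed type. Each time, this has conditional probability at most $s/(h-2r)$.

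Since $h\ge200$, we have $r\ge10$ and $2r\le0.11h$. The probability of at least $r$ merges is therefore at most

$$\binom{th}{r}\Big(\frac{s}{0.89h}\Big)^r\le\Big(\frac{20e\,t}{0.89\,\kappa}\Big)^r\le2^{-r}\le2^{-10}.$$

Otherwise, there are fewer than $h/20$ merges. The first positive test of any agent of $H$ is a merge, so fewer than $h/10$ agents of $H$ have had one. ∎

*Proof of Theorem 8.* Call $x\in H$ *loose* if it is not in class $i$ and, during the first $t$ rounds, it has no positive test and is not tested against class $i$. At most $s(t+1)\le2ts\le h/100$ agents belong to class $i$ or are tested against it. On the event of Lemma 9, at least $0.89h$ agents are therefore loose.

Choose $x\in H$ uniformly, change its type to $i$, and rerun the policy with the same random bits. If $x$ was loose, the first $t$ rounds are unchanged. If the original class $i$ was announced in those rounds, the same announcement is now false, since it omits $x$.

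The modified input has at most $k$ classes and is independent of the random bits. If $p$ is the probability in the theorem, then $\delta\ge0.89\,(p-2^{-10})$, and the bound follows. ∎

### 4.1 The Ring Extraction Algorithm

Our matching upper bound is attained by a single deterministic policy.

**Theorem 10.** *There is an agnostic deterministic policy that makes no false announcements and, on every input, announces each class of size $s$ within $768\,\kappa(s)$ rounds.*

The policy extracts classes in decreasing order of size. It uses the ring ordering of [5], with groups in place of agents. A larger group can take part in more tests per round, so successive passes reach farther around the ring in less time. The following lemma makes this capacity precise.

**Lemma 11.** *Let $F$ be a simple graph whose vertices are disjoint sets of agents, each contained in one class. If $r$ is a positive integer and every vertex $A$ has degree at most $r|A|$, then all pairs adjacent in $F$ can be compared in $r+1$ rounds.*

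*Proof.* Distribute the edges at $A$ among its members, at most $r$ to each. This yields a simple graph on the agents with maximum degree at most $r$. By Vizing's theorem [13], every such graph is a union of $r+1$ matchings. ∎

We also need a standard expander property, whose proof we include.

**Lemma 12.** *For all positive integers $M$ and $D$, there is a simple graph $X(M,D)$ on $M$ vertices, of maximum degree at most $4D^2$, in which every set $W$ of at least $3M/D$ vertices induces a subgraph with a component of more than $|W|/3$ vertices.*

*Proof.* Take $2D^2$ independent uniformly random permutations $\pi$ of the vertices. Join each $v$ to each $\pi(v)$, discarding loops and repeated edges. For disjoint sets $Y,Z$ of size at least $M/D$, one permutation satisfies $\pi(Y)\cap Z=\emptyset$ with probability at most $(1-|Z|/M)^{|Y|}\le e^{-M/D^2}$. Thus $Y$ and $Z$ are not joined by an edge with probability at most $e^{-2M}$. There are at most $3^M<e^{2M}$ such pairs, so in some outcome all of them are joined.

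Suppose that all components induced by $W$ had size at most $|W|/3$. We could then split them into two parts, each with at least $|W|/3\ge M/D$ vertices. No edge would join the two parts, a contradiction. ∎

In the procedure below, $U$ is a union of classes with $N:=|U|\ge m$. Groups are formed only from the tests made in the current call.

> **Algorithm 2: Ring Extraction $(U,m)$**
>
> Let $D$ be the power of two with $16N/m\le D<32N/m$. Initially, each agent of $U$ is an *active* group.
>
> 1. **Ring passes.** For $t=0,\dots,\log D-1$: arrange the active groups on a ring, compare every two at distance at most $2^tD$, and merge those found equal. Then deactivate all groups with fewer than $4^{t+1}$ agents.
> 2. **Expander.** Cut each active group into blocks with sizes in $[D^2,2D^2)$. If there are $M\ge1$ blocks, compare them along the edges of $X(M,D)$, and merge groups found equal.
> 3. **Sweep.** Call a group, active or not, a *seed* if it has at least $m/12$ agents. Compare each seed with every other seed and with every agent of $U$ outside the seeds. Announce the class of each seed.

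**Lemma 13.** *Algorithm 2 takes at most $192N/m$ rounds, makes no false announcements, and announces every class in $U$ of size at least $m$.*

*Proof.* We first count rounds, using Lemma 11.

- In pass $t$, each active group has at least $4^t$ agents and degree at most $2^{t+1}D$. The pass takes at most $2D/2^t+1$ rounds, so Step 1 takes at most $4D+\log D$.
- After Step 1, each active group has at least $D^2$ agents, so the blocks exist. Each block has degree at most $4D^2$, and Step 2 takes at most 5 rounds.
- There are at most $12N/m\le D$ seeds. A seed $A$ has degree at most $N\le D|A|$, and any other agent has degree at most $D$. Step 3 takes at most $D+1$ rounds.

As $D\ge16$, the total is at most $5D+\log D+6\le6D\le192N/m$.

The sweep identifies the entire class of each seed, because $U$ is a union of classes. It remains to show that every class $C\subseteq U$ with $|C|\ge m$ contains a seed.

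In pass $t$, the ring holds at most $N/4^t$ groups. Consider the clockwise gaps between consecutive groups of $C$. Their lengths sum to the length of the ring, so the number of gaps longer than $2^tD$ is at most

$$\frac{N}{8^tD}\le\frac{m}{16\cdot8^t}.$$

The groups at the ends of every other gap are merged. After merging, either the active agents of $C$ form a single group, or they form at most $m/(16\cdot8^t)$ groups. In the second case, the number of agents of $C$ deactivated in this pass is at most

$$4^{t+1}\cdot\frac{m}{16\cdot8^t}=\frac{m}{2^{t+2}} .$$

These losses sum to less than $m/2$. If the first case ever occurs, then its first occurrence produces a group of more than $m/2$ agents, and $C$ contains a seed.

Otherwise, more than $m/2$ agents of $C$ are active in Step 2. Let $W$ be the set of their blocks. Since $M\le N/D^2$ and $D\ge16N/m$,

$$|W|>\frac{m}{4D^2}>\frac{3m}{16D^2}\ge\frac{3M}{D}.$$

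All comparisons within $W$ are positive. By Lemma 12, more than $|W|/3$ of these blocks merge into one group. That group has more than $m/12$ agents, so it is a seed. ∎

*Proof of Theorem 10.* Let $m$ run through the powers of two from $2^{\lfloor\log n\rfloor}$ down to $1$. At stage $m$, let $U_m$ be the set of agents not yet announced. Run Algorithm 2 on $(U_m,m)$ if $|U_m|\ge m$, and skip the stage otherwise.

After stage $m$, every unannounced class has size less than $m$. Hence every class in $U_m$ has size less than $2m$. This also holds at the first stage, where $2m>n$.

A class of size $s$ has been announced by the end of stage $m^*$, the largest power of two not exceeding $s$. By Lemma 13, the number of rounds up to that point is at most

$$192\sum_{m\ge m^*}\frac{|U_m|}{m}\ \le\ 192\sum_{j=1}^k\ \sum_{m>\max(s,n_j)/2}\frac{n_j}{m}\ \le\ 192\sum_{j=1}^k\frac{4n_j}{\max(s,n_j)}\ =\ 768\,\kappa(s),$$

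where $m$ ranges over powers of two. ∎

With $\delta=1/3$, Theorem 8 says that a class of size $s$ with $\kappa(s)\ge200$ is more likely than not to be unannounced after $\kappa(s)/200$ rounds. When $\kappa(s)<200$, our policy announces it in constantly many rounds. Theorem 10 is thus optimal up to a constant factor for all classes simultaneously, whatever their sizes.

After stage $m^*$, the policy also knows that no class of size at least $m^*$ remains. Since $\kappa(s)\le n/s$, we obtain a parallel version of the sequential bounds of [7, 12].

**Corollary 14.** *For any $s\le n$, all classes of size at least $s$ can be found deterministically in $O(n/s)$ rounds. A largest class can be found, and certified to be largest, in $O(n/s)$ rounds, where $s$ is its unknown size.*

## 5 Conclusion

The round complexity of exclusive-read equivalence class sorting does not grow with the number of agents. Once $n\ge4k-5$, it is exactly $2k-2$. The factor of two has the same source in both bounds: the policy lets an agent meet two members of each class, and the adversary can force two such meetings. Individual classes can be found sooner, at a time determined up to a constant factor by the class sizes.

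We leave three questions open.

1. For $n<4k-5$, Corollary 7 leaves a gap of one round. Is $R(n,k)=2k-2$ for every $n\ge2k-1$?
2. Theorem 8 shows that randomization saves at most a constant factor. What is the optimal leading constant for randomized sorting, and what is it for early announcements?
3. Algorithm 1 relies on exact outcomes to compute each set $E_\ell$. How many additional rounds are needed when a bounded number of outcomes may be wrong?
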